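# Toda's decomposition of stable pair moduli spaces, one fibre at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of Toda's semiorthogonal decomposition for moduli spaces of stable pairs. The fibre-product functor sends certain line bundles on a fibre of one moduli space to shifted line bundles on the corresponding fibre of the other. Full faithfulness, semiorthogonality and generation each follow from this in a few lines. The Calabi–Yau hypothesis is not needed.

## 1. Introduction

We work over $\mathbb C$, and points are closed points. All functors are derived, $D(Y)=D^b(\operatorname{Coh}Y)$, and $\operatorname{Hom}^*=\bigoplus_i\operatorname{Ext}^i$. In a semiorthogonal decomposition there are no morphisms from right to left.

### The theorem

Let $X$ be a smooth projective variety of dimension $r$, let $\beta\in H_2(X,\mathbb Z)$, and let $n\ge0$. Let $U_n^\circ(X,\beta)$ be the moduli scheme of sheaves $F$ with $\chi(F)=n$ that are torsion free of rank one on an integral curve of class $\beta$. Such a sheaf is stable, and a section $s$ makes $(F,s)$ a stable pair exactly when $s\neq0$. The dual $F^D=\mathcal Ext^{r-1}(F,\omega_X)$ is a sheaf of the same kind, with $\chi(F^D)=-n$.

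For an open subscheme $U\subset U_n^\circ(X,\beta)$, consider the following open subschemes of the stable pair moduli spaces:

$$P_+=\{(F,s):F\in U\}\subset P_n(X,\beta),\qquad P_-=\{(G,t):G^D\in U\}\subset P_{-n}(X,\beta).$$

They have natural maps $\pi_\pm:P_\pm\to U$. Let $W=P_+\times_UP_-$, with projections $p_\pm$. The Fourier–Mukai functor with kernel $\mathcal O_W$ is

$$\Phi=p_{+*}\,p_-^*:D(P_-)\to D(P_+).$$

A universal sheaf exists étale locally on $U$. Globally it exists as an $\alpha$-twisted sheaf $\mathcal F$, for a Brauer class $\alpha$ on $U$ [C, §3.3]. We call $U$ *fine* if $\alpha$ is trivial. A reader interested only in that case can ignore $\alpha$ throughout.

**Theorem.** *Suppose that $U$ is smooth of dimension $d$. Then $P_\pm$ is smooth of dimension $d\pm n-1$ (or empty), and the following hold.*

*(i) The functor $\Phi$ is fully faithful.*

*(ii) The fibres of $\pi_+$ are projective spaces, and there is an invertible $\pi_+^*\alpha^{-1}$-twisted sheaf $L$ on $P_+$ restricting to $\mathcal O(1)$ on each of them. If $n\geq1$, the functors*

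$$\Upsilon^i=\pi_+^*(-)\otimes L^i:D(U,\alpha^i)\to D(P_+)\qquad(i\in\mathbb Z)$$

*are fully faithful. If $U$ is fine, then $L$ is a $\pi_+$-ample line bundle and each source is $D(U)$.*

*(iii) There is a semiorthogonal decomposition*

$$D(P_+)=\langle\operatorname{Im}\Upsilon^{1-n},\dots,\operatorname{Im}\Upsilon^0,\operatorname{Im}\Phi\rangle .$$

Toda's main theorem [T, Theorems 1.1 and 5.6] is the case where $X$ is a Calabi–Yau threefold and $U=U_n^\circ(X,\beta)$, taken component by component. For irreducible $\beta$ one then has $U=U_n(X,\beta)$ and $P_\pm=P_{\pm n}(X,\beta)$. Since $U$ may be any open subset, quasi-projective $X$ is covered by compactifying. Taking $X$ to be a curve gives Toda's decomposition for symmetric products.

The arXiv version of [T] states the theorem without $\alpha$. Its construction of $L$ [T, Lemma 5.5] tacitly uses a universal sheaf. In Section 5 we show that the untwisted statement holds exactly when $n=0$ or $U$ is fine, and that it can fail. So the Theorem gives Toda's statement verbatim whenever that statement is true, and corrects it otherwise.

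### Earlier proofs

- **Toda** [T] uses d-critical charts built from $A_\infty$-structures, derived factorization categories, Knörrer periodicity and window subcategories. He then globalizes from formal neighbourhoods.
- **Jiang and Leung** [JL, Theorem 3.4] prove a general projectivization formula, whose local case essentially goes back to Kuznetsov [Ku]. Their proof starts from Orlov's decomposition for the Cayley trick and continues with a "chess game" of mutations. They, and Belmans and Krug [BK], deduce the case of symmetric products from it.
- **Jiang** ([J2, Theorem 6.16], [J3, Theorem 7.5]) gives the most direct proofs I know of. He treats the universal matrix first, using resolutions of the images of generators. He then transports the decomposition by base change and descent. His results allow singular, stacky and derived bases, and he applies them to curves and pairs in [J4].

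### What is new

The contribution is the proof. In view of [J3, J4], I claim no priority for the extra generality of the statement.

The fibres of $\pi_+$ and $\pi_-$ over a point of $U$ are projective spaces $\mathbb P^{a-1}$ and $\mathbb P^{b-1}$ with $a-b=n$. We show that

$$\Phi\big(\mathcal O_{\mathbb P^{b-1}}(m-b)\big)\cong\mathcal O_{\mathbb P^{a-1}}(-m)[2m-b+1]\qquad(0\le m<b).$$

Testing on these sheaves simplifies the argument in three ways.

1. The Koszul differentials vanish on a fibre, so each image is a single shifted line bundle.
2. The test sheaves have only scalar endomorphisms, so no adjunction map has to be identified.
3. They live on $P_\pm$ itself, so no decomposition has to be base changed, glued or mutated.

We use standard facts on moduli of stable sheaves, base change and Grothendieck–Serre duality, together with two facts about $\mathbb P^N$.

- **Beilinson** [Be]. Any $N+1$ consecutive line bundles $\mathcal O(j)$ generate $D(\mathbb P^N)$.
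- **Bott** [Bo]. Let $0\le p\le N$ and $p-N\le t\le p$. Then $R\Gamma(\mathbb P^N,\Omega^p(t))$ is $\mathbb C[-p]$ if $t=0$, and is zero otherwise.

Several ingredients are borrowed, and all are proved below. The geometry of Section 2 follows Kempf [Ke], Pandharipande–Thomas [PT] and [T, Lemmas 4.3, 4.4, 5.4]. The Koszul description of $W$ is also used in [J3], and [J1] contains a related calculation for Chow groups. Testing full faithfulness on a spanning class is the method of Bondal–Orlov [BO] and Bridgeland [Br].

## 2. Local equations

Fix $u=[F]\in U$. Put $a=h^0(F)$ and $b=h^1(F)$, so that $a-b=n$. Below, $x$ is a column vector of length $a$ and $y$ is a row vector of length $b$. We set $\mathbb P^{-1}=\emptyset$.

**Lemma 1.** *There are an étale neighbourhood $V$ of $u$ and a $b\times a$ matrix $\varphi$ of functions on $V$, with $\varphi(u)=0$, such that over $V$*

$$P_+=\{\varphi x=0\}\subset V\times\mathbb P^{a-1},\qquad P_-=\{y\varphi=0\}\subset V\times\mathbb P^{b-1}\tag{1}$$

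*as schemes. There is an invertible $\pi_+^*\alpha^{-1}$-twisted sheaf $L$ on $P_+$ that equals $\mathcal O(1)$ in each such chart. Moreover,*

$$\text{the linear form }\ y\,d\varphi\,x\ \text{ on }T_uU\text{ is nonzero whenever }x\ne0\text{ and }y\neq0.\tag{2}$$

*Proof.* Choose $V$ with only one point over $u$, and small enough that $\mathcal F$ is untwisted over it. Let $\mathrm{pr}$ denote the projection along $X$. After shrinking $V$, the perfect complex $\mathrm{pr}_*\mathcal F$ has a minimal representative

$$\varphi:\mathcal O_V^a\to\mathcal O_V^b,\qquad\varphi(u)=0,$$

in degrees $0,1$. It computes cohomology after any base change.

Pure one-dimensional sheaves are Cohen–Macaulay, so the derived fibres of $\mathcal F^D=R\mathcal Hom(\mathcal F,\omega_X)[r-1]$ are sheaves. Hence $\mathcal F^D$ is a flat family [H, Lemma 3.31]. For the same reason, $(-)^D$ is an involution on all flat families of such sheaves, compatible with base change. Relative Serre duality gives $\mathrm{pr}_*\mathcal F^D=(\mathrm{pr}_*\mathcal F)^\vee[-1]$, which is represented by the transpose of $\varphi$.

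Stable sheaves are simple. So a family with classifying map $T\to V$ has the form $\mathcal F_T\otimes M$ for a line bundle $M$ on $T$ [HL, §4.6]. A section of this family that is nonzero on every fibre is the same as a line subbundle $M^{-1}\subset\mathcal O_T^a$ killed by $\varphi$. This proves (1) for $P_+$, with $M=\mathcal O(1)$. The same argument for $\mathcal F^D$ proves it for $P_-$. For $L$ we take $\mathcal H^0\big(\mathrm{pr}_*R\mathcal Hom(\pi_+^*\mathcal F,\mathbb F)\big)$, where $\mathbb F$ is the sheaf of the universal pair. In a chart this is $M$.

For (2), regard $x$ as a section of $F$ and $y$ as a linear form on $H^1(F)$. Let $C$ be the support of $F$. The map $x:\mathcal O_C\to F$ has a cokernel of finite length, so it is surjective on $H^1$. Choose $\lambda\in H^1(\mathcal O_C)$ with $y(\lambda x)\ne0$. Twisting $F$ by the line bundle on $C\times\operatorname{Spec}\mathbb C[\epsilon]/(\epsilon^2)$ with cocycle $1+\epsilon\lambda$ gives a first-order deformation of $F$, hence a vector $v\in T_uU$. The map $d\varphi(v):H^0(F)\to H^1(F)$ is the connecting homomorphism of this deformation, which is multiplication by $\pm\lambda$. Thus $y\,d\varphi(v)\,x\neq0$. ∎

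In particular $\pi_\pm$ are proper. They are projective because $P_\pm$ are quasi-projective.

**Lemma 2.** *The scheme $P_\pm$ is smooth of dimension $d\pm n-1$, and $\dim W\le d-1$.*

*Proof.* At $(u,[x])$, the $b$ equations $\varphi x=0$ have differential $v\mapsto d\varphi(v)x$. This is surjective by (2). So $P_+$ is smooth of dimension $d+(a-1)-b$. The argument for $P_-$ is symmetric.

Stratify $U$ by finitely many smooth connected locally closed subvarieties on which $a$ and $b$ are constant. Let $Z$ be a stratum with $a,b\geq1$, let $c$ be its codimension, and let $u\in Z$. In the chart at $u$, the matrix $\varphi$ vanishes on $Z$. So $d\varphi$ factors through $T_uU/T_uZ$.

A basis $v_1,\dots,v_c$ of this quotient gives $c$ bilinear forms $y\,d\varphi(v_i)\,x$. By (2) they have no common zero on $\mathbb P^{a-1}\times\mathbb P^{b-1}$. Since $\mathcal O(1,1)$ is ample, $c\ge a+b-1$. The part of $W$ over $Z$ therefore has dimension $(d-c)+(a+b-2)\le d-1$. ∎

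## 3. The calculation on one fibre

For the fixed point $u$, let $S_\pm(j)\in D(P_\pm)$ be the line bundle $\mathcal O(j)$ on the fibre $\pi_\pm^{-1}(u)$, extended by zero. Our functors commute with étale base change on $U$, and coherent sheaves supported over $u$ are unchanged on passing to $V$. So we may compute in the chart (1).

**Lemma 3.** *Let $Y$ be a smooth variety. Let $Z\subset Y\times\mathbb P^N$ be the zero scheme of a regular section $\sigma$ of a vector bundle $E$, with projection $q:Z\to Y$. Suppose that $\sigma$ vanishes on $B\times\mathbb P^N$ for a closed subscheme $B\subset Y$. Then for every coherent sheaf $S$ on $B$,*

$$\mathcal H^{-k}(q^*S)\cong(S\boxtimes\mathcal O)\otimes\Lambda^kE^\vee .$$

*Proof.* The direct image of $q^*S$ in $Y\times\mathbb P^N$ is $S\boxtimes\mathcal O$ tensored with the Koszul complex of $\sigma$. All differentials of this complex are zero. ∎

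By Lemma 2, $P_+\subset V\times\mathbb P^{a-1}$ is cut out by a regular section of $\mathcal O(1)^{\oplus b}$. Lemma 3 and the adjunction formula give

$$\mathcal H^{-k}(\Upsilon^i\mathcal O_u)\cong S_+(i-k)^{\oplus\binom bk},\qquad S_+(j)\otimes\omega_{P_+}\cong S_+(j-n).\tag{3}$$

Next consider $W$. On $P_-\times\mathbb P^{a-1}$ we have $y\varphi x=0$. By the Euler sequence, the kernel of $y:\mathcal O^b\to\mathcal O(1)$ is $\Omega_{\mathbb P^{b-1}}(1)$. So $\varphi x$ is a section of the rank $b-1$ bundle

$$\Omega_{\mathbb P^{b-1}}(1)\boxtimes\mathcal O(1),$$

and its zero scheme is $W$. The ambient space is smooth of dimension $d+b-2$, and $\dim W\le d-1$. Hence the section is regular. Symmetrically, $W\subset P_+\times\mathbb P^{b-1}$ is cut out by the regular section $y\varphi$ of $\Omega_{\mathbb P^{a-1}}(1)\boxtimes\mathcal O(1)$.

Thus $p_\pm$ are projective local complete intersection morphisms of relative dimension $\mp n$. By Grothendieck duality, $\Phi$ has left and right adjoints

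$$\Phi^L=p_{-*}\big(p_+^*(-)\otimes\omega_{p_-}\big)[n],\qquad\Phi^R=p_{-*}\big(p_+^*(-)\otimes\omega_{p_+}\big)[-n].$$

In the chart, $\omega_{p_+}$ is the restriction of

$$\det\big(\Omega_{\mathbb P^{a-1}}(1)\boxtimes\mathcal O(1)\big)\otimes\big(\mathcal O\boxtimes\mathcal O(-b)\big)=\mathcal O(-1)\boxtimes\mathcal O(n-1).$$

So, writing $\Psi=p_{-*}p_+^*$, we have there

$$\Phi^R(A)=\Psi\big(A(-1)\big)(n-1)[-n].\tag{4}$$

**Proposition 4.** *For $0\le m<b$,*

$$\Phi\,S_-(m-b)\cong S_+(-m)[2m-b+1]\qquad\text{and}\qquad\Phi^R\Phi\,S_-(m-b)\cong S_-(m-b).$$

*Proof.* Apply Lemma 3 to $W\subset P_-\times\mathbb P^{a-1}$ and $B=\pi_-^{-1}(u)$. This is allowed because $\varphi(u)=0$. On $\mathbb P^{b-1}$ we have $\Lambda^k(\Omega(1))^\vee\cong\Omega^{b-1-k}(b-k)$. Hence

$$\mathcal H^{-k}\big(p_-^*S_-(m-b)\big)\cong\Omega^{b-1-k}(m-k)\boxtimes\mathcal O(-k)\qquad(0\le k<b)$$

as sheaves on $\mathbb P^{b-1}\times\mathbb P^{a-1}$. By Bott's formula, $p_{+*}$ kills each of these sheaves with $k\neq m$. It sends the one with $k=m$ to $S_+(-m)[m-b+1]$. That sheaf sits in degree $-m$, which gives the first formula.

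This argument did not use $a\ge b$. Exchanging the two sides gives

$$\Psi\,S_+(l-a)\cong S_-(-l)[2l-a+1]\qquad(0\le l<a).$$

Take $l=a-1-m$. Then (4) gives $\Phi^RS_+(-m)\cong S_-(m-b)[b-1-2m]$, and the second formula follows. ∎

## 4. Proof of the Theorem

Smoothness is Lemma 2. For the rest we need to know that line bundles on fibres detect nonzero objects.

**Lemma 5.** *Let $\iota:\mathbb P^N\hookrightarrow Y$ be a closed embedding into a smooth quasi-projective variety, and let $T\in D(Y)$. If $\operatorname{Hom}^*(T,\iota_*\mathcal O(j))=0$ for $N+1$ consecutive values of $j$, then the support of $T$ misses $\mathbb P^N$. The same holds with $\operatorname{Hom}^*(\iota_*\mathcal O(j),T)$ instead.*

*Proof.* In the first case $\iota^*T=0$ by adjunction and Beilinson's theorem, and Nakayama's lemma finishes the proof. The second case reduces to the first by Serre duality, which applies because $\iota_*\mathcal O(j)$ has proper support. ∎

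Call the sheaves $S_-(m-b)$, for all $u\in U$ and $0\le m<b$, the *test sheaves*. By Lemma 5, an object of $D(P_-)$ is zero if it is left orthogonal to all test sheaves, or right orthogonal to all of them.

**Step 1: $\Phi$ is fully faithful.** Let $S$ be a test sheaf. The unit $S\to\Phi^R\Phi S$ is nonzero, because it corresponds to the identity of $\Phi S\ne0$. Its target is isomorphic to $S$ by Proposition 4, and $\operatorname{End}S=\mathbb C$. So the unit is an isomorphism.

For every $A\in D(P_-)$, the map

$$\operatorname{Hom}^*(A,S)\to\operatorname{Hom}^*(\Phi A,\Phi S)=\operatorname{Hom}^*(\Phi^L\Phi A,S)$$

is therefore bijective. Hence the cone of the counit $\Phi^L\Phi A\to A$ is left orthogonal to all test sheaves, and so vanishes. This proves (i).

**Step 2: the $\Upsilon^i$ are fully faithful and semiorthogonal.** Let $0\le j<n$. In a chart, the Koszul resolution of $L^{-j}$ on $V\times\mathbb P^{a-1}$ has terms $\mathcal O(-j-k)^{\oplus\binom bk}$ with $0\le j+k\le a-1$. These have zero direct image on $V$ unless $j=k=0$. So $\pi_{+*}\mathcal O=\mathcal O_U$, and $\pi_{+*}L^{-j}=0$ for $0<j<n$. Adjunction and the projection formula give

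$$\operatorname{Hom}^*(\Upsilon^iG,\Upsilon^{i-j}G')=\operatorname{Hom}^*(G,G'\otimes\pi_{+*}L^{-j}).$$

This proves (ii), and the semiorthogonality of the first $n$ terms in (iii).

**Step 3: there are no morphisms from $\operatorname{Im}\Phi$ to $\operatorname{Im}\Upsilon^i$ for $1-n\le i\le0$.** Let $G\in D(U,\alpha^i)$, $u\in U$ and $0\le m<b$. By Serre duality and (3), the space $\operatorname{Hom}^*(S_+(-m),\Upsilon^iG)$ is dual, up to shift, to

$$\operatorname{Hom}^*\big(\Upsilon^iG,S_+(-m-n)\big)=\operatorname{Hom}^*\big(G,\pi_{+*}S_+(-m-n-i)\big).$$

This vanishes because $1\le m+n+i\le a-1$. By Proposition 4, $\Phi^R\Upsilon^iG$ is thus right orthogonal to all test sheaves. Hence it is zero.

**Step 4: generation.** The functors in (iii) are fully faithful, have right adjoints, and have semiorthogonal images. So it suffices to show that an object $T$ right orthogonal to all these images is zero. Fix $u\in U$. We claim that

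$$\operatorname{Hom}^*(S_+(-m),T)=0\qquad(0\le m<a).$$

For $m<b$ this follows from Proposition 4. For $b\le m<a$ we use induction on $m$. Since $1-n\le b-m\le0$, we have $\operatorname{Hom}^*(\Upsilon^{b-m}\mathcal O_u,T)=0$. By (3), the cohomology sheaf of $\Upsilon^{b-m}\mathcal O_u$ in degree $-b$ is $S_+(-m)$. Its other cohomology sheaves are sums of sheaves $S_+(-m')$ with $0\le m'<m$, for which the claim is known. The truncation triangles give the claim for $m$.

By Lemma 5, the support of $T$ misses every fibre of $\pi_+$. So $T=0$, and the Theorem is proved. ∎

## 5. When the twist can be omitted

This section is not used in the proof. It justifies the comparison with Toda's wording made in Section 1.

**Proposition 6.** *Let $U$ be smooth and connected. The following are equivalent.*

*(a) Statements (ii) and (iii) hold for the functors $\pi_+^*(-)\otimes M^i:D(U)\to D(P_+)$, for some $\pi_+$-ample line bundle $M$, with no condition on its degree on the fibres.*

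*(b) Either $n=0$ or $U$ is fine.*

*Proof.* The Theorem gives (b)⇒(a). For the converse, note that $\det\mathrm{pr}_*\mathcal F$ is an invertible $\alpha^n$-twisted sheaf. So $U$ is always fine when $n=1$.

Let $n\ge2$. By the proof of Lemma 2, the open set $U_0$ where $b=0$ is dense. Let $e>0$ be the degree of $M$ on the fibres $\mathbb P^{n-1}$ over $U_0$. For $u\in U_0$, semiorthogonality gives

$$0=\operatorname{Hom}^*(\mathcal O_{P_+},\pi_+^*\mathcal O_u\otimes M^{1-n})=H^*\big(\mathbb P^{n-1},\mathcal O(e(1-n))\big),$$

so $e=1$. Then $\pi_{+*}(M\otimes L^{-1})$ is an invertible $\alpha$-twisted sheaf on $U_0$, so $\alpha|_{U_0}$ is trivial. Since $U$ is smooth, $\operatorname{Br}U\to\operatorname{Br}U_0$ is injective. ∎

In the next two examples $U$ is smooth, but no line bundle on $P_+$ has degree one on the fibres of $\pi_+$. So $U$ is not fine, and the untwisted statement fails.

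**Example 7 ($K_X=0$ and $\beta$ irreducible).** Let $E$ be an elliptic curve and $A$ a simple abelian surface. Let $X=(E\times A)/\Gamma$, where $\Gamma$ is the graph of an injective homomorphism $E[4]\to A$. A line bundle on $X$ pulls back to some $M_E\boxtimes M_A$ with $M_E$ invariant under $E[4]$. So its degree on $E\subset X$ is divisible by $4$.

Take $\beta=[E]$ and $n=2$. Curves of class $\beta$ are contracted in $X/E$, so they are translates of $E$ and $\beta$ is irreducible. The space $U=U_2(X,\beta)$ is a single three-dimensional $X$-orbit. Its tangent spaces have dimension at most $h^1(\mathcal O_E)+h^0(N_{E/X})=3$, so it is smooth.

Suppose $M$ has degree one on the fibres. On the ruled surface $\operatorname{Sym}^2E\subset P_+$ it is numerically $\sigma+kf$, where $\sigma=\{[0]+[e]:e\in E\}$ and $f$ is a fibre. Its pullback along $e\mapsto2[e]$ then has degree $2+4k$. But this map is the restriction to $E$ of an orbit map $X\to P_+$, so the degree is divisible by $4$. This is a contradiction.

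**Example 8 ($K_X=0$ and $H^1(\mathcal O_X)=0$).** Let $X$ be such a threefold containing $S=\mathbb P^2$, for instance a smooth Weierstrass fibration over $\mathbb P^2$. Let $\beta$ be the class of a plane cubic, and let $n=3$. Integral curves of class $\beta$ lie in $S$, because $S\cdot\beta<0$. Since $\operatorname{Hom}(F,F(-3))=0$, we have $\operatorname{Ext}^1_X(F,F)=\operatorname{Ext}^1_S(F,F)$ and $\operatorname{Ext}^2_S(F,F)=0$. So $U=U_3^\circ(X,\beta)=U_3^\circ(S,\beta)$ is smooth.

Here $P_+$ parametrizes length three subschemes of integral cubics [PT, Proposition B.8]. It is therefore open in a $\mathbb P^6$-bundle over $\operatorname{Hilb}^3(\mathbb P^2)$. The Picard group of $\operatorname{Hilb}^3(\mathbb P^2)$ is generated by the determinants of the tautological bundles $\mathcal O(k)^{[3]}$ [F]. On a fibre $|D|$ of $\pi_+$, with $D$ a divisor on a smooth cubic $C$, these have degree $\chi(\mathcal O_C(k)(-D))=3k-3$. The remaining generator of $\operatorname{Pic}P_+$ comes from $|\mathcal O(3)|$ and has degree zero. So every fibre degree is divisible by $3$.
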